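\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\b{\beta}
\def\e{\varepsilon}
\def\A{\mathcal{A}}
\def\km{\kappa_{max}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Gap and Brunn--Minkowski inequalities for Robin problems]{Fundamental gap and Brunn--Minkowski inequalities for Robin problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Robin fundamental gap of a convex domain of diameter $d$ in $\R^N$ is at least $(3\pi^2-\e)/d^2$, and that the first Robin eigenvalue is convex under Minkowski addition, as soon as the Robin parameter exceeds a constant times the largest boundary curvature. The constant depends only on $N$ and $\e$, and neither result holds in general without such a condition. Both follow from a uniform log-concavity theorem for the ground state outside a thin boundary layer.
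\end{abstract}

\maketitle

\section{Introduction}

Two classical inequalities for the Dirichlet Laplacian on convex domains are tied to the log-concavity of its ground state. The first is the convexity of the principal eigenvalue under Minkowski addition. It was proved together with log-concavity by Brascamp--Lieb \cite{BL}, and is equivalent to a Brunn--Minkowski inequality (see \cite{Col}). The second is the lower bound for the fundamental gap in terms of the diameter $d$. It goes back to Singer--Wong--Yau--Yau \cite{SWYY}, and was brought to the sharp form $3\pi^2/d^2$ by Andrews--Clutterbuck \cite{AC}.

Much less is known for the Robin problem
\begin{equation}\label{f:robin}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega\\
\partial_\nu u+\b u=0&\text{on }\partial\Omega ,
\end{cases}
\end{equation}
where $\b>0$. Answering a question of Smits \cite{Sm}, Andrews--Clutterbuck--Hauer \cite{ACH} showed that the ground state of a convex domain need not be log-concave. They conjectured that it becomes so for large $\b$, and asked how the threshold depends on the geometry. Their motivation was the fundamental gap. They conjectured that it is at least the Robin gap of an interval of length $d$, which increases with $\b$ from $\pi^2/d^2$ to $3\pi^2/d^2$. The validity of an inequality of Brunn--Minkowski type for the Robin eigenvalue was raised as an open problem by Holle \cite{Ho}.

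Log-concavity for large $\b$ was proved by Crasta--Fragal\`a \cite{CF} for sufficiently smooth uniformly convex domains, and by Ye--Zhang \cite{YZ} for uniformly convex domains of class $\mathcal C^{3,1}$. Both proofs compare the Robin ground state with the Dirichlet one. The resulting thresholds depend on the diameter, on the smallest curvature, and on derivatives of the curvatures. They degenerate on long and thin domains, which are the critical ones for the gap. Likewise, the gap estimate in \cite{CF} has an error term of order $(\lambda_2^D+1)^2/\b$, where $\lambda^D_2$ is the second Dirichlet eigenvalue. On a tube of fixed cross-section, it is informative only for $\b$ at least of order $d^2$.

In this paper we show that a single local, scale invariant condition is enough: $\b$ has to be large compared with the curvature. Let $N\ge2$, and let $\Omega\subset\R^N$ be a convex domain, always meant to be open and bounded. We denote by:
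\begin{itemize}
\item[$\cdot$] $\lambda_k^\b(\Omega)$ the eigenvalues of \eqref{f:robin}, and $u^\b$ a positive first eigenfunction;
\item[$\cdot$] $d(\Omega)$ the diameter of $\Omega$;
\item[$\cdot$] $\km(\Omega)$ the least $\kappa$ such that $\Omega=K+B_{1/\kappa}$ for some compact convex set $K$. It is finite exactly when $\Omega$ is of class $\mathcal C^{1,1}$, and then it is the essential supremum of the principal curvatures.
\end{itemize}

We prove:

\begin{theorem}\label{t:gap}
For every $\e>0$ there exists $C=C(N,\e)$ such that, for every convex domain $\Omega\subset\R^N$ and every $\b\ge C\km(\Omega)$,
\[
\lambda_2^\b(\Omega)-\lambda_1^\b(\Omega)\ge\frac{3\pi^2-\e}{d(\Omega)^2}\,.
\]
\end{theorem}

\begin{theorem}\label{t:BM}
There exists $C=C(N)$ such that, for all convex domains $\Omega_0,\Omega_1\subset\R^N$ and every $\b\ge C\max\{\km(\Omega_0),\km(\Omega_1)\}$,
\begin{equation}\label{f:BM}
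\lambda_1^\b\big((1-t)\Omega_0+t\Omega_1\big)\le(1-t)\lambda_1^\b(\Omega_0)+t\lambda_1^\b(\Omega_1)\qquad\forall t\in[0,1].
\end{equation}
\end{theorem}

Both are deduced from the following concavity property.

\begin{theorem}\label{t:conc}
For every $\delta>0$ there exists $C=C(N,\delta)$ such that, for every convex domain $\Omega\subset\R^N$ and every $\b\ge C\km(\Omega)$, the Hessian matrix of $\log u^\b$ is negative definite at all points with distance from $\partial\Omega$ larger than $\delta/\b$. Moreover, there is a log-concave function $f$ with $f\le u^\b\le e^{4\delta}f$ in $\Omega$.
\end{theorem}

The constant $3\pi^2$ cannot be increased, as one sees by letting $\b\to+\infty$. Theorem \ref{t:gap} gives the gap inequality conjectured in \cite{ACH} up to a factor arbitrarily close to $1$, uniformly in the shape of the domain. We do not prove it with factor exactly $1$. The hypothesis cannot be dropped, and the constant $C$ in Theorem \ref{t:gap} must grow at least linearly with $N$:

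\begin{proposition}\label{p:sharp}
(i) Let $N\ge3$ and $0<c<N-2$. Then $d(\Omega)^2\big(\lambda_2^\b(\Omega)-\lambda_1^\b(\Omega)\big)$ can be arbitrarily small on convex domains with $\b\ge c\,\km(\Omega)$.

(ii) For every $N\ge2$ and $\b>0$, inequality \eqref{f:BM} fails for some smooth convex domains.
\end{proposition}

As in \cite{CF}, we use the continuity method and the constant rank principle, which go back to Caffarelli--Friedman \cite{CaFr} and Korevaar--Lewis \cite{KL}. The difference lies near the boundary, where we make no comparison with the Dirichlet problem. On a long domain the Hessian of $v=-\log u^\b$ has arbitrarily small eigenvalues, so the errors in a direction $\xi$ must be small relative to $v_{\xi\xi}$ itself. The normal derivative of $v_{\xi\xi}$ contains derivatives of the curvature, and has no sign. We show that, in a weak sense, it is a positive measure up to an error which is small relative to $v_{\xi\xi}$. This yields a Harnack inequality for $v_{\xi\xi}$ which improves itself, and therefore survives the deformation of a ball into $\Omega$.

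The exact inequality \eqref{f:BM} then comes from approximate log-concavity in one more dimension: its failure would produce a convex tube whose ground state splits into two distant parts. For Theorem \ref{t:gap} we consider a limit of ground states, which may live on a set of lower dimension. By Theorem \ref{t:BM} with quadratic potentials, this limit is the Dirichlet ground state of a convex potential, so that \cite{AC} applies.

We leave the following questions open:
\begin{itemize}
\item[$\cdot$] Does the exact inequality conjectured in \cite{ACH} hold for $\b\ge C(N)\km(\Omega)$?
\item[$\cdot$] Can the thresholds be taken to be dimension-free multiples of the largest value of the sum of the principal curvatures?
\end{itemize}

Section \ref{s:est} contains local estimates, and Section \ref{s:har} the Harnack inequality. The theorems are proved in Sections \ref{s:conc} and \ref{s:proofs}, and Proposition \ref{p:sharp} in the Appendix.

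\bigskip
{\it Notation.} We write $x=(x',y)\in\R^{N-1}\times\R$, and $\nabla'$ for the gradient in $x'$. Subscripts denote derivatives. We denote by $\rho$ the distance from $\partial\Omega$, and set $\Omega^\delta:=\{x\in\Omega:\rho(x)>\delta\}$. The second fundamental form $I\!I\ge0$ of $\partial\Omega$ is extended by zero in the direction of the outer normal $\nu$. We fix the exponent $q:=2N$, with conjugate $q'$. Unless otherwise indicated, constants $C$ depend only on $N$ and on the radius of the ball in which we work.

\section{Local regularity estimates}\label{s:est}

By scaling we may take $\b=1$. We shall need to include small quadratic potentials.

\begin{definition}
We denote by $\A_\e$ the class of pairs $(\Omega,V)$, where $\Omega$ is a convex domain with $\km(\Omega)\le\e$, and $V$ is a convex polynomial of degree at most $2$ with $|V|+|\nabla V|+|\nabla^2V|\le\e$ in $\Omega$. We denote by $\A_\e^\infty$ the subclass in which $\Omega$ is smooth and uniformly convex.
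\end{definition}

We set
\[
\lambda=\lambda(\Omega,V):=\min\Big\{\int_\Omega(|\nabla f|^2+Vf^2)+\int_{\partial\Omega}f^2\ :\ \int_\Omega f^2=1\Big\},
\]
we let $u$ be a positive multiple of the positive minimizer, and $v:=-\log u$. The eigenvalue and the normalized ground state are continuous under Hausdorff convergence of convex domains (see \cite[Proposition 3.2]{ACH}; a continuous potential does not affect the argument). In $\A_\e$, for $\e\le1$, we have $|\lambda|\le C\e$, because $\Omega$ contains a ball of radius $1/\e$. The function $v$ solves
\begin{equation}\label{f:v}
\Delta v=|\nabla v|^2+\lambda-V\ \text{ in }\Omega,\qquad\partial_\nu v=1\ \text{ on }\partial\Omega .
\end{equation}
Given $\xi\in\R^N$, we always write $p:=v_\xi$ and $z:=v_{\xi\xi}$. In terms of the operator $Lf:=\Delta f-2\nabla v\cdot\nabla f=u^{-2}\dive(u^2\nabla f)$, we have
\begin{equation}\label{f:pz}
Lp=-V_\xi,\qquad Lz=2|\nabla p|^2-V_{\xi\xi}.
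\end{equation}

We call \emph{flat sequence} a sequence $(\Omega_n,V_n)\in\A^\infty_{\e_n}$ such that $\e_n\to0$, $0\in\partial\Omega_n$ and $\nu_n(0)\to-e_N$, with the normalization $u_n(0)=1$. We usually omit the index $n$. In any fixed ball, for large $n$, we have $\Omega=\{y>g(x')\}$, where $g$ is convex and $g\to0$ in $\mathcal C^2_{loc}$. We straighten the boundary by the map
\[
\Psi(x',t):=\Big(x'-t\int\nabla g(x'-tw)\,\eta(w)\,dw,\ g(x')+t\Big),\qquad t\ge0,
\]
where $\eta$ is a mollifier. Integration by parts in $w$ shows that the first derivatives of $t\int f(x'-tw)\eta(w)\,dw$ have the form $\int f(x'-tw)\widetilde\eta(w)\,dw$. Its second derivatives are thus bounded by $C\|\nabla f\|_\infty$, and so $\Psi$ tends to the identity in $\mathcal C^2_{loc}$.

We set $\widehat f(x',t):=f(\Psi(x',|t|))$. Since $\partial_t\Psi(x',0)$ is normal to $\partial\Omega$, the mixed coefficients of the transformed Dirichlet integral vanish at $t=0$. Hence all its coefficients remain uniformly Lipschitz after reflection.

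\begin{lemma}\label{l:flat}
Along a flat sequence, for every $R$, the functions $v+\log(1+y)$ tend to zero in $\mathcal C^1(\overline{\Omega\cap B_R})$ and in $\mathcal C^\infty_{loc}(\{y>0\})$, and $\|v\|_{W^{2,q}(\Omega\cap B_R)}\le C$ for large $n$. Moreover, if $\e$ is small and $(\Omega,V)\in\A^\infty_\e$, then
\begin{equation}\label{f:grad}
|\nabla v|\le2\ \text{ in }\Omega,\qquad|\nabla^2v|\le C\ \text{ in }\Omega^{1/4},\qquad\Big|\nabla v+\frac{\nabla\rho}{1+\rho}\Big|\le\frac1{20}\ \text{ where }\rho\le3 .
\end{equation}
\end{lemma}

\begin{proof}
The function $e^{-\rho}u$ satisfies the Neumann condition, and an equation with principal part $\Delta$ and bounded lower order coefficients. After straightening and reflection, the interior Harnack inequality and $W^{2,q}$ estimates apply to it. This gives the $W^{2,q}$ bound. Up to subsequences, it also gives the convergence of $u$, in the stated senses, to a positive harmonic function $U$ in $\{y>0\}$ with $U(0)=1$ and $U_y=U$ on $\{y=0\}$.

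The same local estimates hold around each boundary point. Together with Harnack chains, they show that $U$ and $\nabla U$ grow at most polynomially. By reflection, $h:=U_y-U$ is then a harmonic polynomial, odd in $y$. Since $|\nabla U|\le NU/y$, we have $h<0$ for $y>N$. The homogeneous part of highest degree of $h$ thus has a sign in the half-space, and so has degree one. Hence $h=-cy$ and $U=c(1+y)+f(x')e^y$. The growth and the normalization force $U=1+y$.

This proves the third bound in \eqref{f:grad}, and the first one at bounded distance from the boundary. Around points with $\rho\to+\infty$, the normalized ground states converge to a positive entire harmonic function, so $\nabla v\to0$ there. The second bound follows from interior estimates.
\end{proof}

\begin{lemma}\label{l:int}
If $\e$ is small, $(\Omega,V)\in\A^\infty_\e$ and $\rho(x)\ge1$, then for every $\xi$
\[
|z(x)|+V_\xi(x)^2+V_{\xi\xi}\le C\int_{B_{1/2}(x)}\big(|z|+|\nabla p|^2\big).
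\]
\end{lemma}

\begin{proof}
The first equation in \eqref{f:pz} bounds the affine function $V_\xi$ in $H^{-1}(B_{1/2}(x))$, hence in $\mathcal C^1$, by $C\|\nabla p\|_{L^2}$. Interior estimates then bound $\nabla p$ and its derivatives in a smaller ball by the same quantity. Testing the second equation with a cut-off function bounds the constant $V_{\xi\xi}$, and interior estimates bound $z$.
\end{proof}

The same argument bounds all derivatives of $\nabla p$ and $z$ at any fixed distance from $\partial\Omega$.

We turn to the boundary conditions, along a flat sequence. Set $S:=\sqrt{1+|\nabla g|^2}$. For a vector field $J$, let $\Phi[J]:=J\cdot(\nabla g,-1)$ be its flux through the graph of $g$, per unit of $dx'$. Let $D_if:=f_i+g_if_y$, $i<N$, be the derivatives along the graph, and $\Div$ the corresponding divergence. Integrals in $dx'$ are taken on the graph.

\begin{lemma}\label{l:flux}
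(i) If $\xi\cdot e_N=0$, then
\begin{align}
\Phi[\nabla p]&=S_\xi-\Div(g_\xi\nabla'v)+g_\xi\Delta v,\label{f:fp}\\
\Phi[\nabla z]&=S_{\xi\xi}-\Div\big(g_{\xi\xi}\nabla'v+2g_\xi\nabla'p+g_\xi^2\nabla'v_y\big)+g_{\xi\xi}\Delta v+2g_\xi\Delta p+g_\xi^2\Delta v_y .\label{f:fz}
\end{align}
(ii) If $\phi,w$ are smooth in $\overline\Omega$ and one of them is supported in $B_R$, then, for $i<N$ and $j\le N$,
\begin{align}
\Big|\int\phi\,D_iw\,dx'\Big|&\le\int_\Omega|\nabla\phi||\nabla w|,\label{f:tr1}\\
\Big|\int\phi\,w_j\,dx'\Big|&\le C\int_\Omega(|\phi|+|\nabla\phi|)(|\nabla w|+|\Delta w|).\label{f:tr2}
\end{align}
\end{lemma}

\begin{proof}
(i) For $J=(J',J^N)$, the chain rule gives
\[
\Phi[J_\xi]=D_\xi\Phi[J]-\Div(g_\xi J')+g_\xi\dive J .
\]
We apply this to $J=\nabla v$, for which $\Phi[J]=S$ by \eqref{f:v}, and then to $J=\nabla p$.

(ii) The function $D_iw$ is the flux of the divergence-free field $w_ye_i-w_ie_N$, which gives \eqref{f:tr1}. We have $S^2w_y=\nabla g\cdot Dw-\Phi[\nabla w]$ and $w_i=D_iw-g_iw_y$. So each $w_j$ is a combination of the $D_iw$ and of $\Phi[\nabla w]$, with coefficients bounded in $\mathcal C^1$, and \eqref{f:tr2} follows from the divergence theorem.
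\end{proof}

\section{A Harnack inequality near the boundary}\label{s:har}

For $x\in\partial\Omega$ and $\xi\in\R^N$, we set $x^*:=x-\nu(x)$ and
\[
\Sigma(x,\xi):=\int_{\Omega\cap B_3(x)}\big(|v_{\xi\xi}|+|\nabla v_\xi|^2\big)+\int_{\partial\Omega\cap B_3(x)}\big(I\!I(\xi,\xi)+(\xi\cdot\nu)^2\big).
\]
The inequality that we shall propagate by the continuity method is
\begin{equation}\tag{$H_M$}
\Sigma(x,\xi)\le M\,v_{\xi\xi}(x^*)\qquad\forall x\in\partial\Omega,\ \forall\xi\in\R^N .
\end{equation}

\begin{proposition}\label{p:key}
There exists $M_0=M_0(N)$ with the following property. For every $M$ there is $\delta_0\in(0,\frac12)$, and for every $\delta\in(0,\delta_0]$ there is $\e>0$, such that: if $(\Omega,V)\in\A_\e^\infty$ satisfies $(H_M)$ and $\nabla^2v\ge0$ in $\Omega^\delta$, then it satisfies $(H_{M_0})$, and $\nabla^2v>0$ on $\partial\Omega^\delta$.
\end{proposition}

\begin{proof}
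Fix $M$ and $\delta<\frac12$; the choice of $\delta_0$ is made in Step 6. Arguing by contradiction, it is enough to consider a flat sequence satisfying the hypotheses, and to prove the conclusions at the points $0$ and $-\delta\nu(0)$ for large $n$. We pass to subsequences without mention.

Let $x^*=-\nu(0)$. By Lemma \ref{l:flat}, with $r:=1+y$,
\begin{equation}\label{f:model}
\nabla^2v\to r^{-2}e_N\otimes e_N,\qquad L\to L_0:=\Delta+2r^{-1}\partial_y\qquad\text{locally in }\{y>0\}.
\end{equation}
After rotations tending to the identity, we may thus assume that $e_N$ is an eigenvector of $\nabla^2v(x^*)$. Until Step 7, $\xi=\xi_n$ is an arbitrary sequence of unit vectors orthogonal to $e_N$. Then
\begin{equation}\label{f:py}
p_y(x^*)=0 .
\end{equation}
We set $\sigma^2:=z(x^*)$, which is positive by $(H_M)$ and uniform convexity.

\medskip
{\it Step 1 (a priori bounds).} We claim that, for every $R$ and large $n$,
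\begin{equation}\label{f:apriori}
\int_{\Omega\cap B_R}\big(|z|+|\nabla p|^2+V_\xi^2+V_{\xi\xi}\big)+\int_{|x'|<R}\big(g_{\xi\xi}+g_\xi^2\big)\,dx'\le C(M,R)\,\sigma^2,
\end{equation}
with a constant independent of $\delta$.

If $x_1,x_2\in\partial\Omega$ and $|x_1-x_2|\le1$, Lemma \ref{l:int} and $(H_M)$ give $z(x_2^*)\le C\Sigma(x_1,\xi)\le CMz(x_1^*)$. By iteration, $\Sigma(x,\xi)\le C(M,R)\sigma^2$ for $x\in\partial\Omega\cap B_R$. This bounds the integrals of $|z|+|\nabla p|^2$ over $\{\rho\le2\}$. It also bounds the terms with $V$, by Lemma \ref{l:int} and the inequality $|\nabla V_\xi|^2\le\e_nV_{\xi\xi}$.

For the terms with $g$, note that $\xi\cdot\nu=g_\xi/S$, and that $I\!I(\tau,\tau)=g_{\xi\xi}/S$ for $\tau=\xi+g_\xi e_N$. Hence $I\!I(\xi,\xi)+(\xi\cdot\nu)^2$ and $g_{\xi\xi}+g_\xi^2$ are comparable, with absolute constants.

Finally, in $\Omega^{1/2}$ we have $0\le\nabla^2v\le C$, so $2|\nabla p|^2=c(x)z$ with $0\le c\le C$. The interior Harnack inequality for $Lz-cz=-V_{\xi\xi}$ completes the proof of \eqref{f:apriori}.

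By convexity, $|\nabla g_\xi|^2\le|\nabla^2g|\,g_{\xi\xi}$. Together with the analogous inequality for $V$, this gives constants $\alpha,\gamma$ such that
\[
g_\xi/\sigma\to\alpha\ \text{ in }H^1_{loc},\qquad V_\xi/\sigma\to\gamma\ \text{ locally uniformly}.
\]
By interior estimates, $P_n:=(p-p(x^*))/\sigma$ and $Z_n:=z/\sigma^2$ converge in $\mathcal C^\infty_{loc}(\{y>0\})$ to functions $P$, $Z$ with
\[
L_0P=-\gamma,\qquad L_0Z\le2|\nabla P|^2,\qquad P(e_N)=P_y(e_N)=0,\qquad Z(e_N)=1 .
\]

\medskip
{\it Step 2 ($\gamma=0$ and $P=0$).} In $\Omega^\delta$ we have $p_j^2\le v_{jj}\,z$ for all $j$. By \eqref{f:model}, it follows that $\nabla'P=0$ and $P_y^2\le r^{-2}Z$ for $y>\delta$. In particular $(L_0-2r^{-2})Z\le0$ there. By analyticity, $P$ depends only on $y$ in the whole half-space, and so $P_y=-\gamma r/3+cr^{-2}$.

Assume $\gamma\ne0$. Then $Z\ge c'r^4$ for $r\ge r_0$, with some $c'>0$ and $r_0>2$. The function $k:=r\,(r^2-r_0^2-|x'|^2/N)$ satisfies
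\[
(L_0-2r^{-2})k=10r-2r(N-1)/N>0 .
\]
On $\{k>0\}\cap\{y>0\}$ we have $r>r_0$ and $|x'|\le\sqrt N r$, so $k/Z$ tends to zero at infinity and attains a positive maximum $a$. Then $aZ-k$ has an interior minimum equal to zero, while $(L_0-2r^{-2})(aZ-k)<0$. This is a contradiction. Hence $\gamma=0$, and the conditions at $e_N$ give $P=0$.

\medskip
{\it Step 3 (first order terms).} We claim that, for every $R$,
\begin{equation}\label{f:small}
\|g_\xi\|_{H^1(B_R)}+\|\nabla p\|_{L^2(\Omega\cap B_R)}+\|\Delta p\|_{L^2(\Omega\cap B_R)}=o(\sigma).
\end{equation}
By \eqref{f:apriori} and the Poincar\'e inequality, $P_n$ is bounded in $H^1(\Omega\cap B_R)$. By Step 2, $P_n\to0$ strongly and $\nabla P_n\to0$ weakly in $L^2(\Omega\cap B_R)$. By \eqref{f:pz} and \eqref{f:fp}, for every test function $\varphi$,
\[
\int_\Omega u^2\nabla p\cdot\nabla\varphi=\int_\Omega u^2V_\xi\varphi+\int\Big[(S_\xi+g_\xi\Delta v)u^2\varphi+g_\xi\nabla'v\cdot D(u^2\varphi)\Big]dx'.
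\]
We have $|S_\xi|\le|\nabla g_\xi|$. Moreover, by Lemma \ref{l:flat} and \eqref{f:v},
\begin{equation}\label{f:bdry}
u\to1,\qquad\nabla'v\to0,\qquad\Delta v\to1\qquad\text{locally uniformly on the graph.}
\end{equation}
Dividing by $\sigma$ and keeping $\varphi$ fixed, we get $\alpha\int\varphi(x',0)\,dx'=0$. Thus $\alpha=0$.

Since $q>N$, the Sobolev inequality gives, on $\Omega\cap B_R$,
\begin{equation}\label{f:prod}
\|f_1f_2\|_{H^1}\le C\|f_1\|_{H^1}\|f_2\|_{W^{1,q}},\qquad\|f_1f_2\|_{W^{1,q'}}\le C\|f_1\|_{H^1}\|f_2\|_{H^1}.
\end{equation}
Hence $\|g_\xi\nabla v\|_{H^1}=o(\sigma)$. By \eqref{f:tr1} and the trace inequality, the right-hand side of the weak formulation is $o(\sigma)\|\varphi\|_{H^1}$. Choosing $\varphi=\chi^2P_n$, with $\chi$ a cut-off function, we obtain $\|\chi\nabla P_n\|_{L^2}\to0$. Since $\Delta p=2\nabla v\cdot\nabla p-V_\xi$, the claim follows.

\medskip
{\it Step 4 (the equation for $z$).} We claim that, uniformly for $\varphi$ supported in $B_R$,
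\begin{equation}\label{f:weak}
\int_\Omega u^2\nabla z\cdot\nabla\varphi=\int g_{\xi\xi}\,u^2\varphi\,dx'+\int_\Omega V_{\xi\xi}\,u^2\varphi+o(\sigma^2)\|\varphi\|_{W^{2,q}(\Omega)} .
\end{equation}
We may take $\varphi$ smooth. Set $\zeta:=u^2\varphi$, so that $\|\zeta\|_{\mathcal C^1}+\|\zeta\|_{W^{2,q}}\le C\|\varphi\|_{W^{2,q}}$. By \eqref{f:pz}, the left-hand side equals
\[
\int\Phi[\nabla z]\,\zeta\,dx'+\int_\Omega(V_{\xi\xi}-2|\nabla p|^2)\zeta ,
\]
and the term with $|\nabla p|^2$ is negligible by \eqref{f:small}. We examine the terms in \eqref{f:fz}, moving $\Div$ onto $\zeta$.

\smallskip
-- With $T:=\nabla g/S$, we have $S_{\xi\xi}=\Div(g_{\xi\xi}T)-g_{\xi\xi}\Div T+T_\xi\cdot\nabla g_\xi$. This is negligible, because $T\to0$ in $\mathcal C^1_{loc}$ and $|T_\xi|\le|\nabla g_\xi|$.

\smallskip
-- By \eqref{f:apriori} and \eqref{f:bdry}, the two terms containing $g_{\xi\xi}$ give $\int g_{\xi\xi}\zeta\,dx'+o(\sigma^2)\|\zeta\|_{\mathcal C^1}$.

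\smallskip
-- In the remaining terms we substitute $\Delta p=2\nabla v\cdot\nabla p-V_\xi$ and $\Delta v_y=2\nabla v\cdot\nabla v_y-V_y$. The contributions of $g_\xi V_\xi$ and $g_\xi^2V_y$ are negligible, since $\alpha=\gamma=0$. We are left with integrals of the form
\[
\int g_\xi h\,p_j\,dx'\qquad\text{and}\qquad\int g_\xi^2h\,(v_y)_j\,dx',
\]
where $h=\zeta_j+g_j\zeta_y$ or $h=v_j\zeta$, so that $\|h\|_{W^{1,q}}\le C\|\varphi\|_{W^{2,q}}$. We apply \eqref{f:tr2} and \eqref{f:prod}. The first integral is bounded by
\[
C\|g_\xi\|_{H^1}\|h\|_{W^{1,q}}\big(\|\nabla p\|_{L^2}+\|\Delta p\|_{L^2}\big),
\]
and the second by
\[
C\|g_\xi\|^2_{H^1}\|h\|_{W^{1,q}}\big(\|\nabla v_y\|_{L^q}+\|\Delta v_y\|_{L^q}\big).
\]
Both are negligible by \eqref{f:small} and Lemma \ref{l:flat}. This proves \eqref{f:weak}.

\medskip
{\it Step 5 (convergence up to the boundary).} After straightening and reflection, \eqref{f:weak} becomes
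\begin{equation}\label{f:weak2}
-\int_{\R^N}\widehat Z_n\dive(a_n\nabla\varphi)=\int\varphi\,dm_n+o(1)\|\varphi\|_{W^{2,q}},
\end{equation}
for $\varphi$ supported in any fixed ball. Here $a_n\to(1+|t|)^2I$ in $W^{1,\infty}_{loc}$. The measures $m_n$ are locally bounded by \eqref{f:apriori}, and they are \emph{nonnegative} because $g$ and $V$ are convex.

Given $f\in L^q$ supported in $B_R$, solve $\dive(a_n\nabla k)=f$ in $B_{2R}$ with zero boundary values. Then $\|k\|_{\mathcal C^1}+\|k\|_{W^{2,q}}\le C\|f\|_{L^q}$. Take $\varphi=\chi k$ in \eqref{f:weak2}, where $\chi\in\mathcal C^\infty_c(B_{2R})$ equals $1$ on $B_R$. The function $\dive(a_n\nabla\varphi)-f$ is bounded by $C\|k\|_{\mathcal C^1}$, and $\widehat Z_n$ is bounded in $L^1(B_{2R})$. Hence $|\int\widehat Z_nf|\le C(M,R)\|f\|_{L^q}$, that is,
\begin{equation}\label{f:Lq}
\|\widehat Z_n\|_{L^{q'}(B_R)}\le C(M,R).
\end{equation}
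It follows that $\widehat Z_n$ converges in $L^1_{loc}(\R^N)$ to the even extension of $Z$, and
\begin{equation}\label{f:super}
-\dive\big((1+|t|)^2\nabla Z\big)=m\ge0\qquad\text{in }\R^N ,
\end{equation}
where $m$ is the limit of $m_n$.

\medskip
{\it Step 6 (improvement of the constant).} The measure $m$ is the sum of a multiple of $(1+|t|)^2dx$ and a measure on $\{t=0\}$. Mollifying $Z$ in $x'$ therefore produces locally Lipschitz supersolutions. So the local maximum principle and the weak Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} apply to $Z$.

By the former and \eqref{f:Lq}, the negative part satisfies $Z^-\le C(M)$ in $B_{16}$. Since $Z^-$ vanishes for $|t|>\delta$, a second application gives
\[
\theta:=\sup_{B_8}Z^-\le C\|Z^-\|_{L^2(B_{16})}\le C(M)\sqrt\delta .
\]
Lemma \ref{l:int} with \eqref{f:small}, and then the weak Harnack inequality for $Z+\theta$, give
\[
1=Z(e_N)\le C\int_{B_4}|Z|\le C_1\big(\inf_{B_2}Z+2\theta\big)\le C_1(1+2\theta),
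\]
where $C$ and $C_1\ge1$ depend only on $N$. We choose $\delta_0$ so that $C(M)\sqrt{\delta_0}\le1/(4C_1)$. For $\delta\le\delta_0$ we obtain $Z\ge1/(2C_1)$ in $B_2$, and a dimensional bound for $\int_{B_4}|Z|$. By \eqref{f:super}, the same holds for $m(\overline{B_3})$. Together with \eqref{f:small}, this shows that, for large $n$ and a dimensional constant $C_2$,
\begin{equation}\label{f:end}
\Sigma(0,\xi)\le C_2\sigma^2,\qquad z(-\delta\nu(0))\ge\sigma^2/C_2,\qquad|\nabla p(-\delta\nu(0))|=o(\sigma).
\end{equation}
As the sequence $\xi_n$ was arbitrary, \eqref{f:end} holds uniformly for $\xi\perp e_N$.

\medskip
{\it Step 7 (general directions).} Let $\widetilde\xi=\xi+se_N$, with $\xi\perp e_N$. Then $v_{\widetilde\xi\widetilde\xi}=z+2sp_y+s^2v_{yy}$. By \eqref{f:model} and \eqref{f:end}, this is positive at $-\delta\nu(0)$ unless $\widetilde\xi=0$. By \eqref{f:py}, it is at least $\sigma^2+s^2/5$ at $x^*$. Finally, the $W^{2,q}$ bound for $v$ gives $\Sigma(0,\widetilde\xi)\le3\Sigma(0,\xi)+Cs^2$. This proves $(H_{M_0})$ at the origin, with $M_0=M_0(N)$.
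\end{proof}

\section{Proof of Theorem \ref{t:conc}}\label{s:conc}

By scaling, Theorem \ref{t:conc} is the case $V=0$ of the following statement.

\begin{theorem}\label{t:concV}
For every $\delta>0$ there is $\e=\e(N,\delta)$ such that, if $(\Omega,V)\in\A_\e$, then $\nabla^2v>0$ in $\Omega^\delta$, and $v\le w\le v+4\delta$ in $\Omega$ for some convex function $w$.
\end{theorem}

\begin{proof}
We first recall the constant rank argument, in the form we need. Suppose $\nabla^2v\ge0$ in $\Omega^\delta$, and let $\ell$ be its least eigenvalue. At any point, $\ell$ is touched from above by $z=v_{\xi\xi}$, with $\xi$ a unit eigenvector. At that point $Lz\le2\ell^2$ by \eqref{f:pz}. So $L\ell\le2\ell^2$ in the viscosity sense, and the strong maximum principle gives
\begin{equation}\label{f:alt}
\text{either $\ell>0$ in $\Omega^\delta$,\quad or $\ell\equiv0$ in $\Omega^\delta$.}
\end{equation}

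Next consider the ball $B_{1/\e}$ with $V=0$. Here $v=f(|x|)$ is convex (see \cite[Section 1]{ACH}). Where $\rho\le3$, both $f'$ and $f''=(f')^2+\lambda-(N-1)f'/|x|$ lie between positive absolute constants for small $\e$, by \eqref{f:grad}. Hence $v_{\xi\xi}$ is comparable there to $a^2+\e|\xi|^2$, where $a:=\xi\cdot x/|x|$. On a ball of radius $3$ centered on the boundary, the oscillation of $a$ is at most $C\e|\xi|$. So $(H_{M_1})$ holds for some $M_1=M_1(N)$.

Set $M:=2\max\{M_0,M_1\}$. We may assume $\delta\le\delta_0$, and we take $\e$ small enough for Proposition \ref{p:key}. Let $(\Omega,V)\in\A^\infty_\e$. After a translation, $B_{1/\e}\subset\Omega$. The pairs
\[
\big((1-t)B_{1/\e}+t\Omega,\ tV\big),\qquad t\in[0,1],
\]
belong to $\A_\e^\infty$ and depend smoothly on $t$. Their ground states thus depend continuously on $t$ in $\mathcal C^2$, up to the boundary.

Let $I$ be the set of $t$ for which the hypotheses of Proposition \ref{p:key} hold. It is closed and contains $0$. If $t\in I$, Proposition \ref{p:key} and \eqref{f:alt} show that $(H_{M/2})$ holds, and that the Hessian is positive definite on $\{\rho\ge\delta\}$. Hence $I$ is open, and $1\in I$.

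Now let $(\Omega,V)\in\A_{\e/2}$, with $\Omega=K+B_{2/\e}$. Approximating $K$ by smooth uniformly convex bodies gives pairs in $\A^\infty_\e$. In the limit, $\nabla^2v\ge0$ in $\Omega^\delta$, and \eqref{f:grad} holds. In particular, the outer normal derivative of $v$ on $\partial\Omega^\delta$ is at least $\frac12$. Minimizing $v-b\cdot x$ for $|b|<\frac12$, we see that $\nabla v(\Omega^\delta)\supset B_{1/2}$. By Sard's theorem, this excludes the second alternative in \eqref{f:alt}.

Finally, the function $w(x):=\min\{v(x_0)+2|x-x_0|:x_0\in\overline{\Omega^\delta}\}$ is convex. It satisfies $v\le w\le v+4\delta$, because $|\nabla v|\le2$ and every point of $\Omega$ is within distance $\delta$ of $\overline{\Omega^\delta}$.
\end{proof}

\section{Proof of Theorems \ref{t:gap} and \ref{t:BM}}\label{s:proofs}

By scaling, Theorem \ref{t:BM} is the case $V=0$ of the next result.

\begin{theorem}\label{t:BMV}
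There is $\e=\e(N)$ such that, if $\km(\Omega_0),\km(\Omega_1)\le\e$ and $(\conv(\Omega_0\cup\Omega_1),V)\in\A_\e$, then $t\mapsto\lambda((1-t)\Omega_0+t\Omega_1,V)$ is convex on $[0,1]$.
\end{theorem}

\begin{proof}
For $\tau\in[-1,1]$, set $\omega_\tau:=\frac{1-\tau}2\Omega_0+\frac{1+\tau}2\Omega_1$ and $W(\tau):=\lambda(\omega_\tau,V)$. The function $W$ is continuous, $|W|\le C\e$, and the hypotheses pass to subintervals. So it is enough to prove $2W(0)\le W(1)+W(-1)$. If this fails, there are $\tau_0\in(\frac12,1)$ and $c\in(0,\e)$ with
\[
W(0)\ge\tfrac12\big(W(\tau_0)+W(-\tau_0)\big)+3c .
\]
Write $\Omega_i=K_i+B_{1/\e}$. For large $T$, consider in $\R^{N+1}\ni(x,s)$ the domain and the potential
\[
O_T:=\conv\big(K_0\times\{-T\}\cup K_1\times\{T\}\big)+B^{N+1}_{1/\e},\qquad V(x)+b\tau,
\]
where $\tau:=s/T\in[-2,2]$ and $|b|\le b_0$. The number $b_0$, a dimensional multiple of $\e$, is fixed below. This pair belongs to $\A_{C\e}$. So, for small $\e$, Theorem \ref{t:concV} applies to it with $\delta=\frac12$. Let $\Lambda$ be the eigenvalue, $U$ the normalized ground state, and $\pi_b$ the distribution of $\tau$ under $U^2$. By Pr\'ekopa's theorem, the density of $\pi_b$ lies between $f$ and $e^4f$ for some log-concave $f$.

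For $\tau$ in a compact subset of $(-1,1)$, the section of $O_T$ at height $T\tau$ is within distance $O(1/T)$ of $\omega_\tau$. Around the heights $\pm T\tau_0$, the domains $O_T$ thus converge locally to the cylinders $\omega_{\pm\tau_0}\times\R$, and by convexity their surface measures converge as well. Test functions of the form $\phi(x)\chi(s\mp T\tau_0)$ give, for large $T$ and all $|b|\le b_0$,
\[
\Lambda\le\min_\pm\{W(\pm\tau_0)\pm b\tau_0\}+c .
\]
In particular,
\begin{equation}\label{f:Lam}
\Lambda\le W(0)-2c\qquad\text{and}\qquad\Lambda\le C\e-|b|/2 .
\end{equation}
On the other hand, $\Lambda\ge b\int\tau\,d\pi_b-\e$. We fix $b_0:=2(C+2)\e$, with $C$ as in \eqref{f:Lam}. Then the mean of $\pi_b$ has opposite signs at $b=\pm b_0$, so it vanishes for some $b=b(T)$. We use this value from now on.

There is $\eta\in(0,\frac14)$ such that, for large $T$ and $|\tau|\le2\eta$, the eigenvalue of the section at height $T\tau$, with potential $V+b\tau$, is at least $W(0)-c\ge\Lambda+c$. Let $\chi(\tau)$ be a cut-off function supported in $[-2\eta,2\eta]$ and equal to $1$ on $[-\eta,\eta]$. By the equation, the energy of $\chi U$ equals $\Lambda\int\chi^2U^2+\int|\nabla\chi|^2U^2$. By slicing, with the coarea formula on $\partial O_T$, it is at least $(\Lambda+c)\int\chi^2U^2$. Hence
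\begin{equation}\label{f:hole}
\pi_b([-\eta,\eta])=O(T^{-2}).
\end{equation}
Since $\pi_b$ has mean zero, each of the intervals $[-2,-\eta]$ and $[\eta,2]$ has mass at least $\eta/4-o(1)$. So each contains a point where the density exceeds $\eta/10$. By the log-concavity of $f$, the density is at least $e^{-4}\eta/10$ on $[-\eta,\eta]$. This contradicts \eqref{f:hole}.
\end{proof}

We now turn to the gap. For a compactly supported probability measure $\mu$, set
\begin{align*}
G(\mu)&:=\inf\Big\{\int|\nabla\phi|^2d\mu\ :\ \int\phi\,d\mu=0,\ \int\phi^2d\mu=1\Big\},\\
E_m(\mu,a)&:=\inf\Big\{\int\big(|\nabla\phi|^2+m^2|x-a|^2\phi^2\big)d\mu\ :\ \int\phi^2d\mu=1\Big\},
\end{align*}
where $\phi$ ranges over smooth functions, and $G=+\infty$ for a Dirac mass. We use two known results.
\begin{itemize}
\item[(a)] If $F$ is a bounded convex potential on a convex domain of diameter $d$, the Dirichlet eigenvalues of $-\Delta+F$ satisfy $\lambda_2-\lambda_1\ge3\pi^2/d^2$ (\cite{AC}, and \cite{La} in dimension one).
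\item[(b)] If log-concave probability measures $\mu_n$, supported in a fixed ball, converge weakly to $\mu$, then $\mu$ is log-concave, $G(\mu_n)\to G(\mu)$, and $E_m(\mu_n,a)\to E_m(\mu,a)$. The support of $\mu$ may have lower dimension. This follows from the Mosco convergence of the energies, together with the $L^2$-compactness of sequences with bounded norm and energy. Both are proved in \cite[Sections 6 and 7]{GMS} for $CD(0,\infty)$ spaces of bounded diameter.
\end{itemize}

\begin{proposition}\label{p:limit}
Let $K\subset\R^k$, $k\ge1$, be a convex domain with $d(K)\le1$, and let $\mu=e^{-2v}dx$ be a probability measure on $K$, with $v$ convex. If $E_m(\mu,\cdot)$ is convex on $K$ for every $m>0$, then $G(\mu)\ge3\pi^2$.
\end{proposition}

\begin{proof}
Set $\psi:=e^{-v}$ and $F_m:=E_m(\mu,\cdot)-km$. Split the measure $\Delta v$ into its absolutely continuous part $\Delta^av$ and its singular part $\Delta^sv\ge0$, and set $W:=|\nabla v|^2-\Delta^av$.

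\medskip
{\it Step 1 ($\psi$ solves an equation with convex potential).} Let $f_m$ be the Gaussian $e^{-m|x|^2/2}$, cut off at distance $m^{-1/4}$ and normalized in $L^2$. The Lipschitz test function $\phi=f_m(\cdot-a)/\psi$ gives
\begin{equation}\label{f:up}
F_m\le f_m^2*(W-\Delta^sv)+o(1)\qquad\text{locally uniformly in $K$, as }m\to+\infty .
\end{equation}
We claim that, conversely,
\begin{equation}\label{f:low}
\liminf_{m\to+\infty}F_m(a)\ge W(a)\qquad\text{for a.e. }a\in K .
\end{equation}
By Alexandrov's theorem, we may assume that $a=0$ and $\nabla v(x)=p_0+Bx+o(|x|)$, with $W(0)=|p_0|^2-\operatorname{tr}B$. Given $\eta>0$, choose $B_{2r}\Subset K$ on which $|\nabla v-p_0-Bx|\le\eta|x|$ and $|\nabla v|^2\ge|p_0|^2-\eta$. Set $X:=(m-2\eta)x-p_0-Bx$. For $\phi$ supported in $B_{2r}$, we expand $\int|\nabla\phi+\phi X|^2d\mu\ge0$ and integrate by parts, obtaining
\begin{align*}
\int|\nabla\phi|^2d\mu&\ge\int\big(\dive X+|\nabla v|^2-|X+\nabla v|^2\big)\phi^2d\mu\\
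&\ge\int\big(km+W(0)-(2k+1)\eta-(m-\eta)^2|x|^2\big)\phi^2d\mu .
\end{align*}
For large $m$ the resulting inequality also holds when $\phi$ vanishes on $B_r$, as the last integrand is then nonpositive.

For general $\phi$, take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ equals $1$ on $B_r$ and is supported in $B_{2r}$. The IMS localization formula gives $\sum_i|\nabla(\chi_i\phi)|^2\le|\nabla\phi|^2+C_r|x|^2\phi^2$. Since $(m-\eta)^2+C_r\le m^2$ for large $m$, we get $F_m(0)\ge W(0)-(2k+1)\eta$. This proves \eqref{f:low}.

By \eqref{f:up}, the positive parts of $F_m$ are bounded in $L^1_{loc}$. By convexity and \eqref{f:low}, the $F_m$ are then locally bounded. Along a subsequence, they converge locally uniformly to a convex function $F$. Using supporting planes at a fixed point, we also get a constant $c_0$ such that
\begin{equation}\label{f:below}
F_m\ge-c_0\qquad\text{in }K .
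\end{equation}
By \eqref{f:up} and \eqref{f:low}, $W\le F\le W-\Delta^sv$ as measures. Hence $\Delta^sv=0$ and $W=F$, that is, $\Delta\psi=F\psi$ in $K$.

\medskip
{\it Step 2 ($\psi$ vanishes on $\partial K$).} Suppose that $\limsup\psi=l>0$ at some point of $\partial K$, which we take as the origin. Let $\mathcal K\ne\R^k$ be the open cone generated by $K$. Since $v$ is convex, $\psi$ is bounded, and $\psi(tx)\to l$ as $t\downarrow0$ for every $x\in\mathcal K$.

Fix $a\in\mathcal K$, set $a_m:=a/\sqrt m$, and take $\phi=e^{-m|x-a_m|^2/2}$. With $\gamma:=e^{-|x-a|^2}$, dominated convergence and the divergence theorem give
\[
\limsup_{m\to+\infty}\frac{E_m(\mu,a_m)}m\le\frac{2\int_{\mathcal K}|x-a|^2\gamma}{\int_{\mathcal K}\gamma}=k-\frac{\int_{\partial\mathcal K}(x-a)\cdot\nu\,\gamma}{\int_{\mathcal K}\gamma}<k .
\]
So $F_m(a_m)\to-\infty$, against \eqref{f:below}.

\medskip
{\it Step 3 (conclusion).} For small $\theta>0$, the function $\psi_\theta:=(\psi-\theta)^+$ is supported in a convex domain $K'\Subset K$. Since $\psi$ is a positive solution, the first Dirichlet eigenvalue of $-\Delta+F$ on $K'$ is nonnegative. By (a), the second one is at least $3\pi^2$. Testing the equation for $\psi$ with $\phi^2\psi_\theta$, we get
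\begin{align*}
\int\big(|\nabla(\phi\psi_\theta)|^2+F\phi^2\psi_\theta^2\big)&=\int|\nabla\phi|^2\psi_\theta^2-\theta\int F\phi^2\psi_\theta\\
&\le\int|\nabla\phi|^2d\mu+c_0\theta\int\phi^2\psi_\theta .
\end{align*}
We let $\phi$ range in the span of $1$ and of any competitor for $G(\mu)$. The min-max principle gives the result as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
If the statement fails, by scaling there are convex domains $\Omega_n\ni0$ of diameter $1$, and parameters $\b_n$ with $\b_n/\km(\Omega_n)\to+\infty$, whose gaps are at most $3\pi^2-\e$. Since $\km(\Omega_n)\ge2$, we have $\b_n\to+\infty$.

Let $\mu_n:=u_n^2\,dx$, where $u_n$ is the normalized ground state. Writing test functions as $\phi u_n$, we see that $G(\mu_n)$ is the gap of $\Omega_n$, and that
\[
E_m(\mu_n,a)=\b_n^2\,\lambda\big(\b_n(\Omega_n-a),\ \b_n^{-4}m^2|x|^2\big)-\lambda_1^{\b_n}(\Omega_n).
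\]
For fixed $m$ and large $n$, this is a convex function of $a\in\overline{B_1}$, by Theorem \ref{t:BMV}.

By Theorem \ref{t:conc}, there are log-concave probability measures $\widetilde\mu_n$ on $\Omega_n$ with $d\mu_n/d\widetilde\mu_n\to1$ uniformly. A subsequence converges weakly to a log-concave measure $\mu$, whose support has diameter at most $1$. By (b), $G(\mu)\le3\pi^2-\e$, and $E_m(\mu,\cdot)$ is convex on $\overline{B_1}$ for every $m$. In particular $\mu$ is not a Dirac mass, so it has a log-concave density in the affine hull of its support. This contradicts Proposition \ref{p:limit}.
\end{proof}

\section{Appendix: Counterexamples with large curvature}

Both examples exploit the known fact that the Robin eigenvalue is not monotone under inclusion (see \cite{GS,BFK}). By scaling we take $\b=1$, and we write $\lambda(\omega)$ for the first eigenvalue.

\begin{proof}[Proof of Proposition \ref{p:sharp}]
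(i) Fix $c'\in(c,N-2)$. For large $R$, let $\omega\subset\R^{N-1}$ be the ellipsoid with semi-axes $R^2/c',R,\dots,R$. Then $\km(\omega)=1/c'$ and $\lambda(\omega)\le CR^{-2}$. At the tips, the sum of the principal curvatures is $H=(N-2)/c'>1+\lambda(\omega)$. By Hadamard's formula (see \cite{BFK}), the derivative of $\lambda$ under an outer normal velocity $f$ is
\[
\int_{\partial\omega}\big(|\nabla_{\partial\omega}u|^2+(H-1-\lambda)u^2\big)f .
\]
Pushing the boundary slightly inwards near a tip, we get a smooth convex domain $\omega'\subset\omega$ with $\lambda(\omega')<\lambda(\omega)$ and $\km(\omega')\le1/c$. Write $\omega=K+B_c$ and $\omega'=K'+B_c$, so that $K'\subset K$, and set
\[
\Omega_T:=\conv\big(K\times[-T,T]\cup K'\times[-2T,2T]\big)+B^N_c .
\]
Then $\km(\Omega_T)\le1/c$. For $t\in(0,1)$, the section at height $(1+t)T$ tends to $(1-t)\omega+t\omega'$. Taking $t$ close to $1$ and arguing as for \eqref{f:Lam}, we get $\lambda(\Omega_T)\le\lambda(\omega)-\theta$ for some $\theta>0$ and all large $T$.

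For $|s|<T$ the section is $\omega$. If $U$ is the normalized ground state, the even function $M(s):=\int_\omega U(\cdot,s)^2$ therefore satisfies $M''\ge2\theta M$ there. Since $\int M\le1$, it is exponentially small in $T$ on $[-1,1]$. The odd test function $U\max\{-1,\min\{s,1\}\}$ shows that the gap is exponentially small too, while $d(\Omega_T)=O(T)$.

\smallskip
(ii) For small $\e$ and $0<l\le\frac12$, consider the trapezoids
\[
Q_l:=\{(x,y)\in\R^2:\ 0<x<l,\ |y|<\e(1-x)\}.
\]
They depend affinely on $l$ in the Minkowski sense. Set $e(l):=\lambda(Q_l)-1/\e$. The test functions $1$ and $(1-\e^{-1/3}x)^+$ give respectively
\[
e(\e^{1/2})\le C\e^{-1/2},\qquad e(\tfrac12)\le C\e^{-2/3}.
\]
If $e$ were convex, we would get $e(\e^{1/3})\le C\e^{-1/2}$.

On the other hand, solving the one-dimensional eigenvalue problem gives, for small $h$,
\[
\frac12\int_{-h}^h(f')^2+f(h)^2+f(-h)^2\ge\Big(\frac1h-C\Big)\int_{-h}^hf^2 .
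\]
Applying this on vertical segments, we find for the normalized ground state of $Q_l$
\[
e(l)+C\ge\int_{Q_l}\Big(\frac12|\nabla u|^2+\frac x\e\,u^2\Big).
\]
For $l=\e^{1/3}$, we have $x/\e\ge1/(2l^2)$ on a fixed fraction of $Q_l$, and $d(Q_l)\le2l$. By the Poincar\'e inequality for convex sets, the right-hand side is at least $c\,l^{-2}=c\,\e^{-2/3}$. Hence $e$ is not convex for small $\e$. Products with a fixed cube give examples in every dimension, and the failure of \eqref{f:BM} persists under smooth approximation.
\end{proof}

\end{document}
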